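# Exact amplitudes and the large N limit of group field theory on 2-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girelli, Laudonio, Tanasa and Tsimiklis defined a group field theory on crossed modules whose amplitudes change by constant factors under Pachner moves. For finite crossed modules we evaluate every vacuum amplitude, singular graphs included, in every dimension $d\ge4$. On manifolds the result is Yetter's invariant with an explicit prefactor. For Lie crossed modules we find the exact degree of divergence on simply connected manifolds. We then prove that the colored model has a melonic large $N$ limit for all finite or Lie crossed modules, with a suppression exponent that is optimal for each finite one. In four dimensions we also identify the next-to-leading order.

## 1 Introduction

A group field theory (GFT) generates triangulations as Feynman graphs and weights each by a lattice gauge theory [2]. In four dimensions it is natural to decorate faces as well as links, and so to replace the gauge group by a 2-group. The corresponding state sums are due to Yetter [3] and Mackaay [4], and are discretizations of 2-BF theory [5].

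A GFT on strict 2-groups (2-GFT) was constructed in [1]. Its main theorem is that amplitudes related by a Pachner move are proportional, with factors $\delta(1)$ discarded in the Lie case. Three of the questions left open there concern us. Is the model equivalent to the Yetter–Mackaay model? How does it diverge? Can the second group produce a large $N$ limit dominated by non-melonic graphs?

For ordinary groups the last two questions are well studied. Bonzom and Smerlak computed divergence degrees from cellular cohomology [8]. Melonic dominance in the colored Boulatov–Ooguri model follows from the jacket bound of Gurau and Rivasseau [9, 10], refined by Carrozza and Oriti [11]. These arguments treat constraints on faces. A 2-GFT also has constraints on three-dimensional bubbles, coupled to the face constraints, and the bubbles need not be spheres.

We answer the three questions as follows.

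- We integrate out the boundary wedges on a bubble of any topology, and obtain all vacuum amplitudes for finite crossed modules (Theorem 1). With the homotopy theory of [6, 7], this identifies the manifold amplitudes with Yetter's invariant, the untwisted Yetter–Mackaay state sum. No Fourier transform is needed.
- We determine the divergence degree on simply connected manifolds for every Lie crossed module, including the Poincaré 2-group (Theorem 3). The method extends that of [8].
- We show that non-melonic graphs never dominate the colored model (Theorems 4 and 5). Jackets are replaced by a percolation estimate valid for simplices of every dimension. Its case for edges is close to Klee's argument for fundamental groups of balanced complexes [14].

Sections 2 and 3 review 2-gauge fields and Feynman graphs. Section 4 defines the model. Sections 5 and 6 state the results, whose proofs are in the appendices.

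## 2 Lattice 2-gauge fields

**Crossed modules.** A crossed module $\mathcal G$ is a homomorphism $t:G_2\to G_1$ with an action $\rhd$ of $G_1$ on $G_2$ by automorphisms, such that
$$t(g\rhd y)=g\,t(y)g^{-1},\qquad t(y)\rhd y'=yy'y^{-1}.$$
The kernel of $t$ is central and its image is normal.

For finite groups put $N_i=|G_i|$ and $a=|\ker t|$. For Lie groups, with a cutoff $0<\epsilon\le1$, put $N_i=\epsilon^{-\dim G_i}$ and $a=\epsilon^{-\dim\ker t}$. In both cases define $b,q\ge1$ by
$$N_2=ab,\qquad N_1=qb .$$
Thus $b$ measures the image of $t$ and $q$ its cokernel.

**Gauge transformations.** Let $X$ be a finite $\Delta$-complex with $n_j$ simplices of dimension $j$. A *flat 2-connection* $\xi$ assigns $g_{ij}\in G_1$ to edges and $y_{ijl}\in G_2$ to triangles, with
$$g_{il}=t(y_{ijl})\,g_{ij}g_{jl},\qquad y_{ilm}\,y_{ijl}=y_{ijm}\,(g_{ij}\rhd y_{jlm}) \tag{1}$$
on triangles and tetrahedra. Parameters $k_i\in G_1$ and $\eta_{ij}\in G_2$ act by
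$$\begin{aligned}
k&:\quad g_{ij}\mapsto k_ig_{ij}k_j^{-1}, & y_{ijl}&\mapsto k_i\rhd y_{ijl},\\
\eta&:\quad g_{ij}\mapsto t(\eta_{ij})g_{ij}, & y_{ijl}&\mapsto \eta_{il}\,y_{ijl}\,(g_{ij}\rhd\eta_{jl})^{-1}\eta_{ij}^{-1}.
\end{aligned}\tag{2}$$

**Yetter's invariant.** The classifying space $B\mathcal G$ has $\pi_1=\operatorname{coker}t$, $\pi_2=\ker t$, and no higher homotopy groups. We use the following consequence of the Brown–Higgins theorem [6], worked out by Faria Martins and Porter [7]. For finite $\mathcal G$, gauge orbits of flat 2-connections correspond bijectively to homotopy classes of maps $X\to B\mathcal G$, naturally in $X$. The orbit of $\xi$ has
$$N_1^{n_0}N_2^{n_1-n_0}\,m(\xi)\ \text{ elements},\qquad m(\xi)=\frac{|\pi_2(\mathrm{Map}(X,B\mathcal G),\xi)|}{|\pi_1(\mathrm{Map}(X,B\mathcal G),\xi)|}. \tag{3}$$
Yetter's invariant is the number of flat 2-connections divided by $N_1^{n_0}N_2^{n_1-n_0}$. Hence $I_{\mathcal G}(X)=\sum_{[\xi]}m(\xi)$. In particular $I_{\mathcal G}(S^d)=N_2/N_1$ for $d\ge3$.

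## 3 Review of Feynman graphs

**Dual complex.** Fix $d\ge4$. A connected vacuum graph $\Gamma$ describes a gluing $T$ of $d$-simplices along their facets. Simplices of codimension $0,1,2,3$ are denoted $\sigma,\tau,\rho,e$, and their numbers $c_0,c_1,c_2,c_3$. They are dual to nodes, links, faces and bubbles. The number of vertices of $T$ is $f_0$. A label such as $\sigma\tau\rho$ denotes an incidence, so self-gluings need no special treatment.

Let $K$ be the dual 2-complex, subdivided into triangles $\sigma\tau\rho$. Its Euler characteristic is $\chi_K=c_0-c_1+c_2$.

The bubble $\Sigma_e$ is the closed connected surface whose triangles, edges and vertices are the incidences of $e$ with simplices $\sigma$, $\tau$ and $\rho$. Its barycentric subdivision maps simplicially to $K$.

We call $\Gamma$ a *manifold graph* if all links in $T$ are PL spheres and no simplex is identified with itself by a nontrivial permutation. The resulting manifold $M$ is obtained from $K$ by attaching a 3-cell along each $\Sigma_e$, and then higher cells. Summing $\chi(\Sigma_e)$ over bubbles gives, for manifold graphs and for the colored graphs below,
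$$\sum_e\chi(\Sigma_e)=(d-1)c_2-\tfrac12\tbinom{d+1}{3}c_0. \tag{4}$$

**Colored graphs.** A colored graph is bipartite, with $2p$ nodes, each meeting one link of each color $0,\dots,d$. The link of color $c$ crosses the facet opposite the vertex of color $c$. Simplices whose vertices have color set $U$ correspond to the components left after deleting the links with colors in $U$. Their number is $f_U$, with $f_\emptyset=1$. The *reduced degree* is
$$\omega=\tbinom d2p+d-c_2 .$$

We use three known facts.

1. We have $\omega\ge0$, with equality exactly for melonic graphs [10, 12].
2. Graphs with $\omega=0$ or $\omega=d-2$ represent PL spheres [10, 13].
3. Contracting 1-dipoles leads to a graph with the same degree and $2p'$ nodes, where $p'=p+d+1-f_0$ [10, eq. (4) and Lemma 2].

## 4 2-group field theory: action and amplitudes

**Field.** The field on a facet $\tau$ depends on $u_{\tau\rho}\in G_1$ for each $\rho\subset\tau$. It also depends on $Y_{\tau;\rho\rho'}=Y_{\tau;\rho'\rho}^{-1}\in G_2$ for each $e=\rho\cap\rho'\subset\tau$. Inside $\sigma\supset\tau$, these arguments are transformed by bulk variables $h_{\sigma\tau}\in G_1$ and $x_{\sigma\tau\rho}\in G_2$:
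$$\tilde u_{\sigma\tau\rho}=t(x_{\sigma\tau\rho})h_{\sigma\tau}u_{\tau\rho},\qquad
\tilde Y_{\sigma\tau;\rho\rho'}=x_{\sigma\tau\rho}(h_{\sigma\tau}\rhd Y_{\tau;\rho\rho'})x_{\sigma\tau\rho'}^{-1}. \tag{5}$$

**Interaction.** Each $\rho\subset\sigma$ lies in two facets $\tau,\tau'$. Each $e\subset\sigma$ lies in three facets and three simplices $\rho_i$, arranged cyclically. The vertex sets the following elements equal to $1$:
$$C_{\sigma\rho}=\tilde u_{\sigma\tau\rho}\,\tilde u_{\sigma\tau'\rho}^{-1},\qquad
D_{\sigma e}=\tilde Y_{\sigma\tau_1;\rho_1\rho_2}\,\tilde Y_{\sigma\tau_2;\rho_2\rho_3}\,\tilde Y_{\sigma\tau_3;\rho_3\rho_1}.$$

For $d=4$ this is the vertex of [1], with each wedge oriented along its loop. The fused variables used there are $X=x_{\sigma\tau\rho}^{-1}x_{\sigma\tau'\rho}$. The transformation of $Y$ is displayed in [1] with another ordering of the factors, but (5) is the ordering that occurs in its vertex.

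**Propagator.** The propagator identifies the arguments of two fields, so
$$\mathcal A(\Gamma)=\int[dh][dx][du][dY]\ \prod_{\sigma\rho}\delta_{G_1}(C_{\sigma\rho})\prod_{\sigma e}\delta_{G_2}(D_{\sigma e}). \tag{6}$$
We omit couplings, symmetry factors and any sign due to antisymmetrizing the field. For finite groups, measures have mass one and $\delta_{G_i}(1)=N_i$.

**Lie groups.** We restrict each variable to a fixed compact neighborhood of $1$, which may be the whole group if it is compact. We replace each $\delta_G$ by a function satisfying, for every $n$,
$$c\,\epsilon^{-\dim G}\mathbf 1_{|g|\le\epsilon}\ \le\ \delta^\epsilon_G(g)\ \le\ C_n\,\epsilon^{-\dim G}(1+|g|/\epsilon)^{-n},$$
where $c>0$ and $|g|$ is a Riemannian distance to $1$. Rescaled bump functions qualify, as do heat kernels on compact groups. The symbols $\lesssim$ and $\asymp$ allow positive constants that depend on $\Gamma$ but not on $\epsilon$.

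## 5 Topological content of the amplitudes

Let $\Sigma$ be a closed connected surface and $\xi:\Sigma\to B\mathcal G$ a map. Let $\nu(\xi)$ count the homomorphisms $\pi_1\Sigma\to G_1$ for which the composite $\Sigma\to BG_1\to B\mathcal G$ is homotopic to $\xi$. Define the *bubble weight*
$$W_\Sigma(\xi)=\frac{N_2^{\chi(\Sigma)}}{N_1}\,\frac{\nu(\xi)}{m(\xi)} .$$

**Theorem 1.** *For every finite crossed module and every connected vacuum graph,*
$$\mathcal A(\Gamma)=\Big(\frac{N_1}{N_2}\Big)^{\chi_K}\sum_{[\xi]\in[K,B\mathcal G]}m(\xi)\prod_eW_{\Sigma_e}(\xi|_{\Sigma_e}).$$

**Corollary 2.** *For a manifold graph,*
$$\mathcal A(\Gamma)=N_1^{\chi_K}N_2^{\,c_3-\chi_K}\,I_{\mathcal G}(M).$$
*For $d=4$ this equals $N_1^{c_0/2}(N_1^2N_2)^{f_0-\chi(M)}I_{\mathcal G}(M)$.*

**Pachner moves.** The moves $1\to5$, $2\to4$ and $3\to3$ change $(c_0,f_0)$ by $(4,1)$, $(2,0)$ and $(0,0)$. They therefore multiply the amplitude by $N_1^4N_2$, $N_1$ and $1$. These are the factors $\delta(1)$ discarded in [1]. The group volumes kept there equal $1$ in our normalization.

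**Singular graphs.** For the identity crossed module $G\to G$, the space $B\mathcal G$ is contractible. A spherical bubble then has weight $|G|$, and a torus has weight equal to the number of conjugacy classes.

Take three black and three white nodes, each set indexed by $\mathbb Z_3$. Join black $i$ to white $i$ by colors $0,3,4$, to white $i+1$ by color $1$, and to white $i+2$ by color $2$. This graph has nine spherical and three toroidal bubbles. Its amplitude is $6^{12}$ for $G=\mathbb Z_6$ and $6^9\,3^3$ for $G=S_3$, although these two models agree on all manifold graphs.

**Theorem 3.** *Let $\mathcal G$ be any Lie crossed module. Let $\Gamma$ be a manifold graph with $M$ simply connected, of second Betti number $\beta$. As $\epsilon\to0$,*
$$\mathcal A(\Gamma)\asymp N_1^{\chi_K-1}N_2^{\,c_3-\chi_K+1}\,a^{\beta}.$$

For the Poincaré 2-group in $d=4$, the degree of divergence is thus $16f_0+3c_0-12\beta-34$.

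## 6 A melonic model

As in [9–11], we study large $N$ in the colored model. It has $d+1$ complex fields, and its interaction is the vertex above with one field of each color, plus the complex conjugate. Put
$$\mu=N_1^{\binom{d-1}2}N_2^{\binom{d-1}3},\qquad \mathcal N=N_1^{d-1}N_2^{\binom{d-1}2},\qquad \widehat{\mathcal A}(\Gamma)=\frac{\mathcal A(\Gamma)}{\mathcal N\mu^{p}} .$$
With coupling $\lambda\mu^{-1/2}$, the free energy is the formal series
$$\log Z=\mathcal N\sum_\Gamma\frac{(\lambda\bar\lambda)^p}{|\mathrm{Aut}\,\Gamma|}\,\widehat{\mathcal A}(\Gamma).$$

For colored manifold graphs, (4) gives
$$\chi_K-1=\tbinom{d-1}2p+d-1-\omega,\qquad c_3-\chi_K+1=\tbinom{d-1}3p+\tbinom{d-1}2-\tfrac{d-3}2\,\omega .$$
Corollary 2 becomes
$$\widehat{\mathcal A}(\Gamma)=\big(N_1N_2^{(d-3)/2}\big)^{-\omega}\,\frac{I_{\mathcal G}(M)}{I_{\mathcal G}(S^d)} . \tag{7}$$
By Theorem 3, spheres obey the same power law in the Lie case. The next theorem controls all graphs.

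**Theorem 4.** *Let $d\ge4$ and let $\Gamma$ be a connected colored graph.*

1. *For every finite crossed module,*
$$\widehat{\mathcal A}(\Gamma)\le\mu^{-\omega/\binom d2},$$
*and $\widehat{\mathcal A}(\Gamma)=1$ if $\Gamma$ is melonic.*
2. *For every Lie crossed module, the same statements hold with $\lesssim$ and $\asymp$.*
3. *Fix a finite crossed module with $\mu>1$. There are no constants $C$ and $\theta>1/\binom d2$ such that $\widehat{\mathcal A}\le C\mu^{-\theta\omega}$ for all graphs.*

Hence exactly the melonic graphs survive whenever $N_1N_2\to\infty$, whatever the relative growth of the groups, the map $t$ and the action. For $d=4$ the bound reads $\widehat{\mathcal A}\le N_1^{-\omega/2}N_2^{-\omega/6}$. For trivial $G_2$ it reduces to the jacket bound of [9, 10].

**Theorem 5.** *Let $d=4$ and let $\mathcal G$ be finite. Then $\omega$ is even, and*
$$\widehat{\mathcal A}=\frac1{N_1^2N_2}\quad\text{if }\omega=2,\qquad\quad \widehat{\mathcal A}\le\frac1{N_1^2N_2\cdot qab}\quad\text{if }\omega\ge4 .$$
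*For Lie crossed modules these relations hold with $\asymp$ and $\lesssim$.*

Note that $qab\ge\max(N_1,N_2)$. Let $F_\omega$ be the sum of $(\lambda\bar\lambda)^p/|\mathrm{Aut}\,\Gamma|$ over graphs of degree $\omega$. At each order in the coupling, uniformly over finite crossed modules,
$$\frac{\log Z}{(N_1N_2)^3}=F_0+\frac{F_2}{N_1^2N_2}+O\Big(\frac1{N_1^2N_2\max(N_1,N_2)}\Big).$$
The series $F_0$ and $F_2$ are those of the colored tensor model, studied in [12, 13].

## 7 Outlook

The 2-GFT generates Yetter's invariant on manifolds, and its colored version is melonic. We close with three remarks on the scope of these results.

**Fourier transform.** In general, Corollary 2 does not come from a change of field variables. Consider the colored tensor model whose field is a function of flat 2-connections on a tetrahedron, and whose vertex sums over those on a 4-simplex. Its amplitude counts flat 2-connections on $T$, and equals $N_1^{f_0}N_2^{c_3-f_0}I_{\mathcal G}(T)$.

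The four-node spheres with $\omega=2$ and $\omega=0$ have $(f_0,c_3)=(5,11)$ and $(6,14)$. Their amplitude ratio is $(N_1N_2^2)^{-1}$ in that model, and $(N_1^2N_2)^{-1}$ in the 2-GFT. If $N_1\ne N_2$, no unitary transformation of the fields and rescaling of the coupling can relate the two models for the same $\mathcal G$.

**Twists and fundamental groups.** We have not treated Mackaay's cocycle weights. For Lie groups and non-simply connected manifolds, we have only the upper bounds for colored graphs.

**Higher groups.** Lemma 9 below holds for simplices of every dimension. This suggests that GFTs on crossed complexes are also melonic, which we leave open.

## Appendix A. Evaluation of the amplitudes

Put $g_{\sigma\tau}=h_{\sigma\tau}$, $g_{\tau\rho}=u_{\tau\rho}$ and $y_{\sigma\tau\rho}=x_{\sigma\tau\rho}$. The constraint $C_{\sigma\rho}=1$ says that the two triangles of $K$ containing the edge $\sigma\rho$ give the same $g_{\sigma\rho}$ in (1). So the solutions $(h,u,x)$ of the $C$-constraints are exactly the flat 2-connections $\xi$ on $K$.

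**Lemma 6.** *At fixed $\xi$, the integral of $\prod_\sigma\delta_{G_2}(D_{\sigma e})$ over the $Y$ variables of the bubble $e$ is $W_{\Sigma_e}(\xi|_{\Sigma_e})$.*

*Proof.* Let $\Sigma_e$ have $s_0$ vertices, $s_1$ edges and $s_2$ triangles. Call $\eta$, defined on the edges of its barycentric subdivision, a *reduction* if it transforms every $y$ to $1$. By (2) this means
$$\eta_{\sigma\rho}\,x_{\sigma\tau\rho}=\eta_{\sigma\tau}\,(h_{\sigma\tau}\rhd\eta_{\tau\rho}). \tag{8}$$
We count reductions in two ways.

First, set $Y_{\tau;\rho\rho'}=\eta_{\tau\rho}^{-1}\eta_{\tau\rho'}$. Each $Y$ arises from $N_2^{s_1}$ choices of the $\eta_{\tau\rho}$. Each $\eta_{\sigma\tau}$ occurs in two equations (8), and eliminating it leaves
$$\eta_{\sigma\rho}\,\tilde Y_{\sigma\tau;\rho\rho'}=\eta_{\sigma\rho'} .$$
For each $\sigma$, these three equations have $N_2$ solutions if $D_{\sigma e}=1$, and none otherwise. So there are $N_2^{s_1+s_2}R$ reductions, where $R$ is the number of solutions $Y$ of the $D$-constraints.

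Second, let the subdivision have $n_0=s_0+s_1+s_2$ vertices and $n_1$ edges. The transformations $k$ preserve the condition $y\equiv1$. Hence the fraction of all $\eta$ that are reductions equals the fraction of the gauge orbit on which $y\equiv1$. A 2-connection with $y\equiv1$ is an ordinary flat $G_1$-connection, and the orbit contains $N_1^{n_0-1}\nu$ of these. By (3), the number of reductions is
$$N_2^{n_1}\,\frac{N_1^{n_0-1}\nu}{N_1^{n_0}N_2^{n_1-n_0}m}=\frac{N_2^{n_0}\nu}{N_1m}.$$

Thus $R=N_2^{s_0}\nu/(N_1m)$, and the integral is $N_2^{s_2-s_1}R=W_{\Sigma_e}$. ∎

**Proof of Theorem 1.** Let $n_j$ now count the simplices of $K$. There are $n_2/2$ constraints $C$, there are $n_1-n_2/2$ variables $h,u$, and there are $n_2$ variables $x$. Each $Y$ belongs to one bubble. Lemma 6 therefore gives
$$\mathcal A=N_1^{n_2-n_1}N_2^{-n_2}\sum_\xi\prod_eW_{\Sigma_e}(\xi|_{\Sigma_e}).$$
Group the terms into orbits using (3), and use $\chi_K=n_0-n_1+n_2$. ∎

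**Proof of Corollary 2.** On $S^2$ we have $\nu=1$ for null-homotopic maps, and $\nu=0$ otherwise. The double loop space of $B\mathcal G$ is homotopy discrete, so the component of constant maps $S^2\to B\mathcal G$ is equivalent to $B\mathcal G$. It has $m=N_2/N_1$. Hence $W_{S^2}$ equals $N_2$ on null-homotopic maps and vanishes on the others.

Since $\pi_jB\mathcal G=0$ for $j\ge3$, a map $K\to B\mathcal G$ extends to $M$ exactly when it is null-homotopic on every bubble. The space of extensions is then weakly contractible. The sum in Theorem 1 is therefore $N_2^{c_3}I_{\mathcal G}(M)$.

For $d=4$, we have $c_3-\chi_K=f_0-\chi(M)$. Equation (4) and $2c_1=5c_0$ give $\chi_K=2(c_3-\chi_K)+c_0/2$. ∎

## Appendix B. Degree of divergence

Let $\Omega$ be the space of all variables. Let $\Psi=(C,D):\Omega\to L$ collect the constraints, and put $\ell=\dim L$. A *solution* is a point of $\Psi^{-1}(1)$, and the *corank* is $\ell-\operatorname{rank}d\Psi$.

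**Lemma 7.** *If the corank is at most $\kappa$ at every solution, then $\mathcal A\lesssim\epsilon^{-\kappa}$. If the solutions contain a submanifold through the identity of dimension $\dim\Omega-\ell+\kappa$, then $\mathcal A\gtrsim\epsilon^{-\kappa}$.*

*Proof.* For the first claim we may take $\kappa$ to be the maximal corank. Near each solution, $\ell-\kappa$ components of $\Psi$ form part of a coordinate system. By compactness, the part of the integration domain where $|\Psi|\le r$ has volume $O(r^{\ell-\kappa})$. The integrand is $O(\epsilon^{-\ell}(1+|\Psi|/\epsilon)^{-n})$. Take $n>\ell$ and sum over the shells $r=2^j\epsilon$.

For the second claim, $\Psi$ is locally Lipschitz. The integrand is thus $\gtrsim\epsilon^{-\ell}$ on a tube of radius proportional to $\epsilon$ around a fixed piece of the submanifold. This tube has volume $\asymp\epsilon^{\ell-\kappa}$. ∎

**Proof of Theorem 3.** Write $d_i=\dim G_i$. Let $\mathfrak a,\mathfrak b,\mathfrak q$ be the kernel, image and cokernel of $t_*:\mathfrak g_2\to\mathfrak g_1$. Let $K^3$ be the dual 3-skeleton. Both $K$ and $K^3$ are simply connected, so their Euler characteristics give
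$$\dim H^2(K;\mathbb R)=\chi_K-1,\qquad \dim H^3(K^3;\mathbb R)=c_3-\chi_K+1+\beta .$$
The claimed degree is therefore
$$\begin{aligned}\kappa&=(\chi_K-1)d_1+(c_3-\chi_K+1)d_2+\beta\dim\mathfrak a\\&=\dim H^3(K^3;\mathfrak a)+c_3\dim\mathfrak b+\dim H^2(K;\mathfrak q).\end{aligned}$$

*Gauge fixing.* Extend (2) to all of $\Omega$ by
$$Y_{\tau;\rho\rho'}\mapsto k_\tau\rhd Y_{\tau;\rho\rho'},\qquad Y_{\tau;\rho\rho'}\mapsto\eta_{\tau\rho}Y_{\tau;\rho\rho'}\eta_{\tau\rho'}^{-1}.$$
Substitution in (5) shows that $(\tilde u,\tilde Y)$ becomes $(k_\sigma\tilde uk_\rho^{-1},\,k_\sigma\rhd\tilde Y)$ under $k$, and $(t(\eta_{\sigma\rho})\tilde u,\,\eta_{\sigma\rho}\tilde Y\eta_{\sigma\rho'}^{-1})$ under $\eta$. Each constraint changes by an automorphism, so solutions and coranks are preserved.

A solution induces a flat $\operatorname{coker}t$-connection on $K$, which is pure gauge. Some $k$ thus moves all edge variables into $t(G_2)$, and some $\eta$ then sets them to $1$. We may assume $h=u=1$ and $x\in\ker t$.

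*Upper bound.* Filter the target of $d\Psi$ so that the successive quotients are
$$\dot D\in\mathfrak a,\qquad \dot D\in\mathfrak g_2/\mathfrak a,\qquad \dot C\in\mathfrak b,\qquad \dot C\in\mathfrak q .$$
The following four families of variations land in the corresponding steps of the filtration.

1. Vary $x$ and $Y$ along the central subalgebra $\mathfrak a$. Then $\dot D_{\sigma e}=\sum(\dot x_{\sigma\tau\rho}+\dot Y_{\tau;\rho\rho'}-\dot x_{\sigma\tau\rho'})$. This is the coboundary map of $K^3$, decomposed into cubes $\sigma e$ with square faces $\sigma\rho$ and $\tau e$. Its cokernel is $H^3(K^3;\mathfrak a)$.
2. Vary $Y$ along $\mathfrak g_2$. Using a spanning tree of the dual graph of each bubble, we can prescribe all its $\dot D_{\sigma e}$ but one. Modulo $\mathfrak a$, the cokernel has dimension at most $c_3\dim\mathfrak b$.
3. Vary $x$ along $\mathfrak g_2$. Then $\dot C_{\sigma\rho}=t_*(\dot x_{\sigma\tau\rho}-\dot x_{\sigma\tau'\rho})$, which is onto the third quotient.
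4. Vary $h$ and $u$. Modulo $\mathfrak b$, this gives the coboundary map of $K$, decomposed into squares $\sigma\rho$. Its cokernel is $H^2(K;\mathfrak q)$.

The corank is at most the sum of these four contributions, which is $\kappa$.

*Lower bound.* Choose a vector space $V$ of simplicial cocycles on the barycentric subdivision of $M$ that maps isomorphically to $H^2(M;\mathfrak a)$. For $\zeta\in V$, take $h=u=1$ and $x=\exp\zeta$. Each bubble bounds a cell, so $\zeta|_{\Sigma_e}$ has a primitive depending linearly on $\zeta$. The exponential of this primitive solves (8). It gives a solution $Y$ as in Lemma 6.

Next replace $Y_{\tau;\rho\rho'}$ by $\vartheta_{\rho e}Y_{\tau;\rho\rho'}\vartheta_{\rho'e}^{-1}$, with one $\vartheta\in G_2$ for each vertex of each bubble. Since $x$ is central and $h=1$, this is again a solution. Finally apply $\eta$ and $k$. We obtain a smooth family of solutions through the identity, with parameters $(\zeta,\vartheta,\eta,k)$.

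At the origin, the 2-connection on $K$ varies by
$$(\dot g,\dot y)=(t_*\dot\eta-\mathrm d\dot k,\ \zeta-\mathrm d\dot\eta),$$
where $\mathrm d$ is the simplicial coboundary. If this vanishes, then $\zeta=0$, because $H^2(M)\to H^2(K)$ is injective. Then $\dot\eta$ is closed, hence exact, and $\dot k$ is determined up to a constant. So the kernel in the variables $(\zeta,\dot\eta,\dot k)$ has dimension $(n_0-1)d_2+d_1$.

Let $S_j$ be the total number of $j$-simplices of all bubbles. The parameters $\vartheta$ move only $Y$, and add $(S_0-c_3)d_2$ to the rank. The family thus contains a submanifold through the identity of dimension
$$(n_0-1)d_1+(n_1-n_0+1+S_0-c_3)d_2+\beta\dim\mathfrak a .$$
Counting variables and constraints gives
$$\dim\Omega-\ell=(n_1-n_2)d_1+(n_2+S_1-S_2)d_2 .$$
Since $S_0-S_1+S_2=2c_3$, the difference of these two numbers is $\kappa$. Lemma 7 completes the proof. ∎

## Appendix C. Bounds for colored graphs

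A set of $j$-simplices *percolates* if all $j$-simplices can be reached from it by repeatedly adding the only missing facet of a $(j+1)$-simplex. Its elements are called *seeds*. Let $r_2$ and $r_3$ be the least numbers of seeds for $j=d-2$ and $j=d-3$.

**Lemma 8.** *For finite $\mathcal G$ we have $\mathcal A\le q^{r_2}a^{r_3}b^{c_3}$. For Lie groups the same holds with $\lesssim$.*

*Proof.* List the bubbles in an order of percolation, seeds first. Then list the faces in the same way. For each bubble or face, choose a root node $\sigma$ on it:

- if $e$ is added as the last facet of $\rho$, choose $\sigma\supset\rho$;
- if $\rho$ is added as the last facet of $\tau$, choose $\sigma\supset\tau$;
- for a seed, choose any node.

Within each bubble or face, list the root constraint first. List the others so that each node is joined by a link $\tau$ of that bubble or face to an earlier node. This orders all constraints as $\Psi_1,\dots,\Psi_n$.

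To each constraint attach a variable, and a group acting on that variable by multiplication.

| Constraint | Variable | Group | $w$ |
|---|---|---|---|
| $D_{\sigma e}$, not a root | $Y$ on the joining link | $G_2$ | $ab$ |
| $D_{\sigma e}$, root, $e$ last in $\rho$ | one $x_{\sigma\tau\rho}$ | $\ker t$ | $a$ |
| $D_{\sigma e}$, root of a seed | none | trivial | $1$ |
| $C_{\sigma\rho}$, not a root | $u$ on the joining link | $G_1$ | $qb$ |
| $C_{\sigma\rho}$, root, $\rho$ last in $\tau$ | $h_{\sigma\tau}$ | $G_1$ | $qb$ |
| $C_{\sigma\rho}$, root of a seed | one $x_{\sigma\tau\rho}$ | $G_2$ | $b$ |

The chosen variable occurs exactly once in its constraint. Along each orbit, that constraint is therefore uniformly distributed over $w$ values.

The action leaves all later constraints unchanged:

- In rows 1 and 4, the only other constraint affected is at the earlier end of the link.
- In row 2, no $C$ changes, since $C$ depends on $x$ only through $t(x)$. The other affected constraints are $D_{\sigma e'}$ with $e'\subset\rho$, which come earlier.
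- In row 5, the other affected constraints are some $D$'s and the $C_{\sigma\rho'}$ with $\rho'\subset\tau$. All come earlier.
- In row 6, the only other affected constraints are $D$'s.

For uniformly random variables it follows that
$$\Pr(\Psi_i=\dots=\Psi_n=1)\le w_i^{-1}\Pr(\Psi_{i+1}=\dots=\Psi_n=1).$$
Iterate, and multiply by the normalizations $N_1=qb$ and $N_2=ab$ of the delta functions. Each seed bubble leaves a factor $ab$, each other bubble a factor $b$, and each seed face a factor $q$.

For Lie groups, the same ordering makes $d\Psi$ block triangular on the chosen directions. The $i$th diagonal block has rank $\log w_i/\log\epsilon^{-1}$. So the corank is at most $r_2\dim\mathfrak q+r_3\dim\mathfrak a+c_3\dim\mathfrak b$, and Lemma 7 applies. ∎

For a set $S$ of colors, let $T_S$ consist of the simplices with colors in $S$.

**Lemma 9.** *Let $|S|=n\ge2$ and $0\le j\le n-1$. There is a list $\mathcal U(S,j)$ of $\binom{n-1}j$ subsets of $S$, each of size $j$ or $j+1$, whose sizes sum to $n\binom{n-2}{j-1}$, with the following property. For every connected colored graph whose colors include $S$, the $j$-simplices of $T_S$ percolate within $T_S$ from at most $\sum_{U\in\mathcal U(S,j)}f_U$ seeds.*

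*Proof.* For $j=n-1$, take the list $\{S\}$ and use all $j$-simplices as seeds.

For $j=0$, take $\{\emptyset\}$. The vertices of a top simplex with colors in $S$ are pairwise joined. Adjacent top simplices share such a vertex, because $n\ge2$. So $T_S$ is connected and one seed suffices.

Otherwise write $S=S'\sqcup\{c\}$ and use induction on $n$. First percolate in $T_{S'}$. The link $T^v$ of a vertex $v$ of color $c$ is described by a connected colored graph. Choose seeds for the $(j-1)$-simplices of $T^v_{S'}$, and add their cones with apex $v$ as seeds. Each step in the link lifts to a step in $T_S$, because the one extra facet of the cone lies in $T_{S'}$ and is already present.

Since $\sum_vf_U(T^v)=f_{U\cup\{c\}}(T)$, we may take
$$\mathcal U(S,j)=\mathcal U(S',j)\sqcup\{U\cup\{c\}:U\in\mathcal U(S',j-1)\}.$$
This list has length $\binom{n-2}j+\binom{n-2}{j-1}=\binom{n-1}j$. Its total size is
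$$(n-1)\tbinom{n-3}{j-1}+(n-1)\tbinom{n-3}{j-2}+\tbinom{n-2}{j-1}=n\tbinom{n-2}{j-1}.\qquad∎$$

**Lemma 10.** *Let $\phi(k)$ be the average of $f_U-1$ over color sets of size $k$. Then $\phi$ is convex and $\phi(0)=0$.*

*Proof.* The number $2p-f_U$ is the rank of the incidence vectors of the links with colors outside $U$. Rank is submodular, so for distinct $c,c'\notin U$,
$$f_{U\cup\{c,c'\}}+f_U\ge f_{U\cup\{c\}}+f_{U\cup\{c'\}} .$$
Average over $U$ of a given size and over $c,c'$. ∎

**Proof of Theorem 4, parts 1 and 2.** Put $s=p-1-\omega/\binom d2$. Then $c_2=\binom{d+1}2+\binom d2s$, which says $\phi(d-1)=\frac{d-1}{d+1}s$. By Lemma 10,
$$\phi(k)\le\frac{k\,s}{d+1}\qquad(0\le k\le d-1).$$

Apply Lemma 9 with all $d+1$ colors, and average over permutations of the colors. For $j\le d-2$, the least number of seeds is at most
$$\sum_{U\in\mathcal U}\big(1+\phi(|U|)\big)\le\tbinom dj+\tbinom{d-1}{j-1}s. \tag{9}$$
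Also $c_3=\binom{d+1}3(1+\phi(d-2))$. Hence
$$r_2\le\tbinom d2+\tbinom{d-1}2s,\qquad r_3\le\tbinom d3+\tbinom{d-1}3s,\qquad c_3\le\tbinom{d+1}3+\tbinom d3s .$$

The third bound is the sum of the first two. Since $N_1=qb$ and $N_2=ab$, Lemma 8 yields
$$\mathcal A\le N_1^{\binom d2}N_2^{\binom d3}\mu^{s}=\mathcal N\mu^{\,p-\omega/\binom d2},$$
with $\lesssim$ in the Lie case. Melonic graphs are spheres with $\omega=0$, so their amplitudes follow from (7) and Theorem 3. ∎

**Proof of Theorem 4, part 3.** Let $\psi$ be the vertex kernel integrated over $h$ and $x$. It is a real function of the boundary variables. Each of these occurs in exactly one constraint of the vertex, so $\int\psi=1$.

Permutations $\pi_0,\dots,\pi_d\in S_p$ define a colored graph, possibly disconnected. Its amplitude is $\langle\psi^{\otimes p},\pi\,\psi^{\otimes p}\rangle$, where $\pi_c$ permutes the $p$ arguments of color $c$. Averaging $\pi$ gives an orthogonal projection $P$ that fixes the constant function $1$, a unit vector. Therefore
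$$\mathbb E\,\mathcal A=\|P\psi^{\otimes p}\|^2\ge\langle1,\psi^{\otimes p}\rangle^2=1 .$$

Suppose the stronger bound holds, and put $\gamma=\theta\binom d2-1>0$. Then $\mathcal A\le\mu^{-\gamma p}z^{c_2}$ for all connected graphs, for some integer $z$. By multiplicativity this also holds for disconnected graphs.

Now $c_2$ is the sum of the numbers of cycles of the $\binom{d+1}2$ permutations $\pi_c\pi_{c'}^{-1}$, each of which is uniform. Put $z'=z^{\binom{d+1}2}$. Hölder's inequality gives
$$1\le\mathbb E\,\mathcal A\le\mu^{-\gamma p}\;\mathbb E\,(z')^{\mathrm{cycles}(\pi_0)}=\mu^{-\gamma p}\binom{z'+p-1}{p}.$$
The binomial coefficient is a polynomial in $p$, so this fails for large $p$. ∎

**Proof of Theorem 5.** Bubbles of a bipartite graph are orientable. By (4), $3c_2-10p$ is therefore even, and so is $\omega=6p+4-c_2$. Graphs with $\omega=2$ are spheres, and their amplitudes follow from (7) and Theorem 3.

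Let $\omega\ge4$. The function $\Delta(k)=k(p-1)/5-\phi(k)$ is concave. With $p'$ as in Section 3,
$$\Delta(3)=\omega/10,\qquad \Delta(1)=(p'-1)/5 .$$

The two-node graph has degree $0$. In a connected four-node graph, the colors split into two parallel classes of sizes $k$ and $5-k$, and the degree is $k(5-k)-4\le2$. Hence $p'\ge3$. So $\Delta(1)$ and $\Delta(3)$ are at least $2/5$, and by concavity so is $\Delta(2)$.

The lists in Lemma 9 have sizes $(3,3,3,2,2,2)$ for $j=2$, and $(2,1,1,1)$ for $j=1$. The left side of (9) gives
$$r_2\le3p+3-3\Delta(3)-3\Delta(2),\qquad r_3\le p+3-\Delta(2)-3\Delta(1),$$
while $c_3=4p+6-10\Delta(2)$. Since these counts are integers,
$$r_2\le3p,\qquad r_3\le p+1,\qquad c_3\le4p+2 .$$
Finally, $\mathcal N\mu^p=q^{3p+3}a^{p+3}b^{4p+6}$. Lemma 8 then gives $\widehat{\mathcal A}\le q^{-3}a^{-2}b^{-4}=(N_1^2N_2\,qab)^{-1}$, with $\lesssim$ in the Lie case. ∎

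## References

1. F. Girelli, M. Laudonio, A. Tanasa, P. Tsimiklis, *Group field theory on 2-groups*, arXiv:2205.05837.
2. D. Boulatov, Mod. Phys. Lett. A 7 (1992) 1629; H. Ooguri, Mod. Phys. Lett. A 7 (1992) 2799.
3. D. Yetter, *TQFT's from homotopy 2-types*, J. Knot Theory Ramif. 2 (1993) 113.
4. M. Mackaay, *Finite groups, spherical 2-categories, and 4-manifold invariants*, Adv. Math. 153 (2000) 353.
5. F. Girelli, H. Pfeiffer, E. M. Popescu, *Topological higher gauge theory: from BF to BFCG theory*, arXiv:0708.3051.
6. R. Brown, P. J. Higgins, *The classifying space of a crossed complex*, Math. Proc. Camb. Phil. Soc. 110 (1991) 95.
7. J. Faria Martins, T. Porter, *On Yetter's invariant and an extension of the Dijkgraaf–Witten invariant to categorical groups*, arXiv:math/0608484.
8. V. Bonzom, M. Smerlak, *Bubble divergences from cellular cohomology*, arXiv:1004.5196; *Bubble divergences from twisted cohomology*, arXiv:1008.1476.
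9. R. Gurau, V. Rivasseau, *The 1/N expansion of colored tensor models in arbitrary dimension*, arXiv:1101.4182.
10. R. Gurau, *The complete 1/N expansion of colored tensor models in arbitrary dimension*, arXiv:1102.5759.
11. S. Carrozza, D. Oriti, *Bubbles and jackets: new scaling bounds in topological group field theories*, arXiv:1203.5082.
12. V. Bonzom, R. Gurau, A. Riello, V. Rivasseau, *Critical behavior of colored tensor models in the large N limit*, arXiv:1105.3122.
13. W. Kamiński, D. Oriti, J. P. Ryan, *Towards a double-scaling limit for tensor models: probing sub-dominant orders*, arXiv:1304.6934.
14. S. Klee, *The fundamental group of balanced simplicial complexes and posets*, arXiv:0810.1539.
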